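\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\pos}{\operatorname{pos}}

\begin{document}

\title{Realizable multiples and sums of Schubert classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for each Schubert class in each rational homogeneous variety $G/P$, exactly which of its multiples are classes of irreducible subvarieties. For $G$ simple, the set of such multiples is $\{1\}$, $\{1,2\}$ or $\ZZ_{>0}$. The middle case occurs precisely in types $B_n$, $n\geq 4$, and $F_4$, so the dichotomy of Coskun and Robles does not extend to all homogeneous varieties. We also classify the sets of Schubert classes all of whose positive combinations are classes of irreducible subvarieties.
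\end{abstract}

\maketitle

\section{Introduction}

Let $X=G/P$, where $G$ is a simply connected semisimple complex group and $P$ is a parabolic subgroup. The effective classes in $H^*(X,\ZZ)$ are the non-negative combinations of Schubert classes. A class is \emph{realizable} if it is the class of an irreducible subvariety. For a Schubert class $\sigma$, set
$$M(\sigma)=\{m\in\ZZ_{>0}\ |\ m\sigma \text{ is realizable}\}.$$

For cominuscule $X$, Robles and The \cite{RT}, \cite{R}, following Walters, Bryant \cite{Bryant} and Hong \cite{Hong}, found the multi rigid classes. These are the classes whose multiples are represented only by sums of Schubert varieties, and they have $M(\sigma)=\{1\}$. Coskun and Robles \cite[Theorem 1.1]{CR} proved that the remaining classes, called obstructed, have $M(\sigma)=\ZZ_{>0}$. They asked whether these are the only two possibilities in every homogeneous variety. Multi rigidity has since been studied for smooth Schubert varieties by Hong and Mok \cite{HM} and by Ding and Li \cite{DL}, and in types $A$, $B$ and $D$ by Liu, Sheshmani and Yau \cite{LSY}. The realizability of sums of Schubert classes has been studied in Grassmannians and orthogonal Grassmannians, mostly in small dimension or codimension and in $G(2,n)$ (see \cite{CRoss}, \cite{HHMWW} and \cite{Nader}).

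In this paper, we compute $M(\sigma)$ in all cases. Let $W$ be the Weyl group, $S$ the set of simple reflections (numbered as in Bourbaki) and $m_{st}$ the order of $st$. The Schubert classes $\sigma_u\in H^{2\ell(u)}(X,\ZZ)$ are indexed by the elements $u$ that are shortest in $uW_P$. For $J\subset S$, write $u=u_Jx$ with $u_J\in W_J$ and $x$ shortest in $W_Ju$. We call $u$ \emph{supple} if
$$1\leq \ell(u_{\{s,t\}})\leq m_{st}-2\quad\text{for some } s\neq t \text{ in } S.$$
In type $B_n$, we record $u$ by the signed permutation $\theta(u)=(\theta_1,\dots,\theta_n)=u(n,\dots,2,1)$. Here $s_k$ exchanges the coordinates $k$ and $k+1$ for $k<n$, and $s_n$ negates the last coordinate. When $G$ is simple, we call $u$ \emph{exceptional} if it is not supple and
\begin{itemize}
\item either $G$ has type $B_n$ and, for some $i\geq 2$,
\begin{equation}\label{pattern}
\theta_{i-1}>0>\theta_i\quad\text{and}\quad \theta_k>|\theta_i|\ \text{ for all } k>i,
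\end{equation}
\item or $G$ has type $F_4$ and $u=s_1s_2s_3$.
\end{itemize}
In general, let $e(u)$ be the number of simple factors of $G$ in which the component of $u$ is exceptional.

\begin{theorem}\label{main}
Let $\sigma_u$ be a Schubert class in a rational homogeneous variety. If $u$ is supple, then $M(\sigma_u)=\ZZ_{>0}$. Otherwise, $M(\sigma_u)=\{2^k\ |\ 0\leq k\leq e(u)\}$.
\end{theorem}

In particular, the question of Coskun and Robles has a negative answer, even in Picard rank one. The subvariety $OG(3,7)\subset OG(3,9)$ represents twice a Schubert class, and no higher multiple of that class is realizable (Example \ref{ex}). An element satisfying \eqref{pattern} with $i\geq n-1$ is supple. Hence the dichotomy holds for all the varieties $G/P$ of a group $G$ if and only if $G$ has no factor of type $F_4$ or $B_n$, $n\geq4$. For cominuscule $X$, comparison with \cite{CR} shows that the supple classes are the obstructed ones.

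The Schubert classes span the extremal rays of the effective cones of $X$. Our second result extends \cite[Theorem 1.1]{CR} from rays to faces of any dimension.

\begin{theorem}\label{faces}
Let $\{\sigma_u\}_{u\in\Sigma}$ be a set of at least two Schubert classes of the same codimension in a rational homogeneous variety. The following are equivalent.
\begin{enumerate}
\item Every class $\sum_{u\in\Sigma}m_u\sigma_u$ with all $m_u\in\ZZ_{>0}$ is realizable.
\item Every such class has a realizable positive multiple.
\item $\Sigma=\{vx\ |\ v\in W_J,\ \ell(v)=k\}$ for some $J\subset S$, some $x$ shortest in $W_Jx$ and some $k$, where $k=1$, or $k=\dim(P_J/B)-1$, or $|J|=2$.
\end{enumerate}
\end{theorem}

In a Grassmannian, (3) says that the partitions in $\Sigma$ all arise from a single partition by adding a box, or all arise from a single partition by removing a box. For classes of dimension or codimension two in Grassmannians, (1) was proved in \cite{CRoss} and \cite{HHMWW}.

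To construct subvarieties, we use Bertini's theorem and correspondences, as in \cite{CR}, together with degeneracy loci. To bound $M(\sigma_u)$, we attach to an irreducible representative of $m\sigma_u$ a cover of $G/B$ of degree $m$. We factor this cover along the weak order and study the branch divisors of the factors. Sweeping out a subvariety by minimal parabolic subgroups is a technique taken from Brion \cite{Br1}, \cite{Br2}, who found powers of two in the classes of spherical orbit closures. The use of log-concavity to obstruct realizability comes from Huh \cite{Huh}.

Notation is fixed in \S\ref{sec-prelim} and the constructions are in \S\ref{sec-con}. In \S\ref{sec-obs}, we establish the obstructions and prove the two theorems.

\section{Preliminaries}\label{sec-prelim}

This section collects standard material, for which we refer to \cite{BGG}, \cite{BB} and \cite{Br3}.

\subsection{The Weyl group}
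Let $\alpha_s$ and $\omega_s$ be the simple roots and fundamental weights, and let $\Phi_J$ be the root subsystem of $J\subset S$. Set $N(u)=\{\beta>0\ |\ u^{-1}\beta<0\}$, so that $N(u_J)=N(u)\cap\Phi_J$. A set of positive roots has the form $N(u)$ if and only if it and its complement are closed under addition of roots. We write $v\preceq u$ if $\ell(u)=\ell(v)+\ell(v^{-1}u)$, or equivalently if $N(v)\subset N(u)$. A \emph{descent} of $u$ is an $s\in S$ with $us<u$. We let $u\circ s$ be the shorter of $u$ and $us$.

In type $B_n$, we have $N(u)=\{\beta>0\ |\ (\beta,\theta(u))<0\}$, and
$$N(s_is_{i+1}\cdots s_n)=\{e_i\}\cup\{e_i-e_k\ |\ k>i\}.$$

\subsection{The flag variety}
Let $\cF=G/B$ and $\cF_J=P_J/B$. The class $\sigma_u$ is represented by the normal variety $X^u=\overline{B^-uB/B}$. Write $\pos(gB,hB)=u$ if $g^{-1}h\in BuB$. By Kleiman's theorem \cite{Kl}, the coefficient of $\sigma_u$ in the class of a subvariety $Y$ of codimension $\ell(u)$ is the number of $y\in Y$ with $\pos(c,y)=u$, for general $c\in\cF$.

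The fibers of $\pi_s:\cF\to G/P_{\{s\}}$ are the \emph{$s$-lines}. We identify weights with divisor classes so that $\omega_s=\sigma_s$. The relative tangent bundle of $\pi_s$ then has class $\alpha_s$. The operator $\partial_s=\pi_s^*\pi_{s*}$ is the divided difference $f\mapsto (f-sf)/\alpha_s$. It sends $\sigma_u$ to $\sigma_{us}$ if $us<u$, and to $0$ otherwise. Chevalley's formula reads
$$\lambda\cdot\sigma_u=\sum\langle\lambda,\beta^\vee\rangle\,\sigma_{us_\beta}\qquad(\beta>0,\ \ell(us_\beta)=\ell(u)+1).$$

The \emph{$s$-sweep} of an irreducible subvariety $Y$ is $Y'=\pi_s^{-1}\pi_s(Y)$. If $\partial_s[Y]=0$, then $Y'=Y$. Otherwise, $\pi_s|_Y$ is generically finite of some degree $d$, and $\partial_s[Y]=d[Y']$. The $s$-sweep of $X^u$ is $X^{u\circ s}$.

It follows that an irreducible subvariety of $\cF$ whose class is pulled back from $G/P$ is itself a preimage. Thus a class on $G/P$ is realizable if and only if its pull-back is. \emph{From now on we work on $\cF$.}

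\subsection{Rank two}\label{ranktwo}
When $G$ has rank two, let $a_k$ and $b_k$ be the classes $\sigma_u$ with $\ell(u)=k$ and with descent $s_1$ and $s_2$, respectively. In types $B_2$ and $G_2$, we have $\omega_1\omega_2=a_2+b_2$.

Suppose that $G$ has type $G_2$ (see \cite{LM}). Then $\cF$ parameterizes pairs $(p,l)$, where $p$ is a point of a smooth quadric $Q\subset\PP^6$ and $l\subset Q$ is a \emph{special} line through $p$. The special lines form a five-dimensional family. Those through $p$ are the lines through $p$ in a plane $\Pi_p$. The rank three bundle with fibers $\widehat\Pi_p$ has first Chern class $-2\omega_1$, and the line bundle $(\hat l/\hat p)^*$ has class $\lambda=\omega_2-\omega_1$. The classes $a_3,a_4,a_5$ are the pull-backs of a plane, a line and a point of $Q$. Chevalley's formula gives
\begin{equation}\label{g2}
\begin{gathered}
\omega_1^2=a_2,\qquad \omega_1b_2=\lambda a_2=a_3+b_3,\qquad \omega_1a_3=a_4,\\
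\lambda a_3=a_4+b_4,\qquad \omega_1b_3=a_4+2b_4,\qquad \lambda^2a_3=a_5+b_5.
\end{gathered}
\end{equation}
Let $\Pi\subset Q$ be the plane spanned by weight vectors whose weights are three short roots at mutual angles $120^\circ$. A torus-fixed special line joins two weights at angle $60^\circ$. By Borel's fixed point theorem, $\Pi$ contains no special line.

\section{Constructions of irreducible subvarieties}\label{sec-con}

The three constructions in this section give the existence statements in Theorems \ref{main} and \ref{faces}.

\subsection{Construction 1: Correspondences}

\begin{lemma}\label{induce}
Let $x$ be shortest in $W_Jx$. If $\sum_{v\in W_J}c_v\sigma_v$ is realizable in $\cF_J$, then $\sum c_v\sigma_{vx}$ is realizable in $\cF$.
\end{lemma}

\begin{proof}
Let $P^-=LU^-$ be the Levi decomposition of the parabolic opposite to $P_J$, and let $H=(B\cap L)U^-$. Since $x^{-1}$ keeps the positive roots of $\Phi_J$ positive, $B\cap L$ fixes the point $xB$, and the stabilizer of $xB$ in $P^-$ lies in $H$. Let $A$ be the $H$-orbit of $xB$, and consider
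$$\cF_J=P^-/H\ \xleftarrow{\ \tau\ }\ P^-\times^H\overline A\ \xrightarrow{\ \eta\ }\ \cF.$$
The map $\tau$ is a fiber bundle with irreducible fibers. The proper map $\eta$ is injective on the open set $P^-\times^HA$, which is dense in each fiber of $\tau$. Hence, for irreducible $Y\subset\cF_J$, the variety $\eta(\tau^{-1}Y)$ is irreducible of class $\eta_*\tau^*[Y]$. When $Y$ is the closure of $(B^-\cap L)vB/B$, this variety is $X^{vx}$. So $\eta_*\tau^*\sigma_v=\sigma_{vx}$.
\end{proof}

\subsection{Construction 2: Bertini's theorem}

\begin{lemma}\label{bertini}
Let $Z$ be a normal projective variety, and let $f:Z\to\cF$ be birational onto its image. Let $D_1,D_2$ belong to linear systems of Weil divisors without fixed components, defining rational maps $\phi_1,\phi_2$. If the image of $(\phi_1,\phi_2)$ has dimension at least two, then $f_*[pD_1+qD_2]$ is realizable for all $p,q\geq1$. If the image of $\phi_2$ has dimension at least two, then $p=0$ is also allowed.
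\end{lemma}

\begin{proof}
The system $|pD_1+qD_2|$ has no fixed component and is not composed with a pencil. By Bertini's theorem, its general member is a prime divisor. This divisor meets the open set on which $f$ is an embedding.
\end{proof}

If $sv>v$, then the opposite minimal parabolic $P^-_{\{s\}}$ preserves $X^v$ but not the divisor $X^{sv}$. So $X^{sv}$ moves on $X^v$ in a linear system without fixed components.

\begin{proposition}\label{rays}
Let $G$ have rank two, and let $1\leq\ell(u)\leq m_{s_1s_2}-2$. Then every positive multiple of $\sigma_u$ is realizable.
\end{proposition}

\begin{proof}
Write $u=sv$ with $v<u$, and let $t$ be the descent of $u$. The system $|\omega_t|$ maps $X^v$ onto a variety of dimension $m_{s_1s_2}-\ell(u)\geq2$. We have $\omega_t\sigma_v=c\sigma_u$, where $c=\langle\omega_t,v^{-1}\alpha_s^\vee\rangle$. Lemma \ref{bertini}, with $Z=X^v$, $D_1=X^u$ and $D_2=\omega_t|_Z$, realizes $m\sigma_u$ for all $m\geq c$.

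Now $c\leq2$, except that $c=3$ for the classes $b_2$ and $b_4$ in type $G_2$. It remains to realize $2b_2$ and $2b_4$. The class $b_4$ is pulled back from a line in the variety $G/P_{\{s_1\}}$ of special lines. That variety contains a smooth conic, namely the orbit of the base point under the $SL_2$ of the highest root. For $2b_2$, take a smooth quadric surface $R=Q\cap\PP^3$. Its preimage in $\cF$ has class $2a_3$. A general special line meeting $R$ is not contained in $R$, so it meets $R$ only once. The $s_1$-sweep of the preimage therefore has class $\partial_{s_1}(2a_3)=2b_2$.
\end{proof}

\begin{proposition}\label{positive}
Let $G$ have rank at least two. Suppose that $k=1$, or $k=\dim\cF-1$, or $G$ has rank two and $0<k<\dim\cF$. Then $\sum_{\ell(u)=k}m_u\sigma_u$ is realizable whenever all $m_u$ are positive integers.
\end{proposition}

\begin{proof}
For $k=1$, the class is very ample and Bertini's theorem applies.

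Let $k=\dim\cF-1$. Call the class $\beta$, and let $|\beta|=\sum m_u$. It is represented by a genus zero stable map whose non-constant components are lines. Since $\cF$ is convex, this map can be smoothed, and the maps $\PP^1\to\cF$ of class $\beta$ form a non-empty space of pure dimension $\dim\cF+2|\beta|$ \cite{FP}. The $d$-fold covers of curves of class $\beta'=\beta/d$ depend on at most $\dim\cF+2|\beta'|+2d-2$ parameters. As $|\beta'|\geq2$, this number is smaller when $d\geq2$. So a general map is birational onto its image.

There remain $k=2$ in type $B_2$ and $k=2,3,4$ in type $G_2$. In each case we apply Lemma \ref{bertini} twice. The divisor $D_2$ has class $a_k+b_k$ both times, while $D_1$ has class $a_k$ once and $b_k$ once. In the first application, the image of $\phi_2$ has dimension at least two. This produces every positive combination of $a_k$ and $b_k$. We use \S\ref{ranktwo} and \eqref{g2} throughout.

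\smallskip
\emph{The case $k=2$.} Take $Z=X^{s_1}$, $D_1=X^{s_2s_1}$ and $D_2=\omega_2|_Z$. Then exchange the indices $1$ and $2$.

\smallskip
\emph{The case $k=3$.} First take $Z=X^{s_1s_2}$, $D_1=X^{s_2s_1s_2}$ and $D_2=\omega_1|_Z$.

Next, let $\Lambda$ be a general $\PP^4$ containing $\Pi$. The quadric $Q\cap\Lambda$ has rank $3$ or $4$, so it is normal and $\Pi$ moves on it in a pencil. Let $Z$ and $D_1$ be the preimages of $Q\cap\Lambda$ and $\Pi$ in $\cF$. The two equations of $\Lambda$ give sections of $(\hat l/\hat p)^*$ on $Z$, which vanish together exactly where $l\subset\Lambda$. A line disjoint from $\Pi$ imposes four conditions on $\Lambda$. The special lines meeting $\Pi$ form a three-dimensional family, and each imposes two conditions. So the special lines in $\Lambda$ form a family of dimension at most one, and the two sections span a pencil without fixed components on the fourfold $Z$. Let $D_2$ be a member. On a general fiber of $Z\to Q\cap\Lambda$, the map $\phi_1$ is constant and $\phi_2$ is not, as required.

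\smallskip
\emph{The case $k=4$.} First let $Z$ be the preimage of $\Pi$, with $D_1=\omega_1|_Z$ and $D_2=\lambda|_Z$. Since $\Pi$ contains no special line, its equations generate $(\hat l/\hat p)^*$ on $Z$. Since $\lambda^2a_3\neq0$, the image of $\phi_2$ has dimension at least two.

Next, fix a line $L\subset Q$ that is not special, and let
$$Z=\{(p,l,p')\ |\ p\in L,\ l \text{ special},\ p,p'\in l\},\qquad f(p,l,p')=(p',l).$$
The map $f$ is injective, with image of class $\partial_{s_1}a_4=b_3$. A fiber $D_1$ of $Z\to L$ has class $\partial_{s_1}a_5=b_4$. So $D_2=f^*\omega_1-D_1$ has class $a_4+b_4$, and we must show that it moves.

The bundle $E$ on $L$ with fibers $\widehat\Pi_p$ has degree $-2$ and lies in a trivial bundle. If $E\cong\OO^2\oplus\OO(-2)$, then the tautological subbundle $\OO(-1)$ lies in the constant subbundle $\OO^2$. This forces $L\subset\Pi_p$, so that $L$ is special. Hence $E\cong\OO\oplus\OO(-1)^2$, and $H^0(E^*(-1))$ defines a pencil on $\PP(E)$ whose base locus is the curve $\PP(\OO)$. The map $Z\to\PP(E)$ that forgets $l$ is an isomorphism except over the curve $p'=p$, where its fibers are curves. These two curves of $\PP(E)$ are different. So the pencil pulls back to a pencil in $|D_2|$ without fixed components. It is non-constant on the fibers of $Z\to L$, as required.
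\end{proof}

\subsection{Construction 3: Degeneracy loci}

\begin{proposition}\label{double}
If $u$ is exceptional, then $2\sigma_u$ is realizable.
\end{proposition}

\begin{proof}
\emph{Type $B_n$.} By Lemma \ref{induce} with $J=\{s_{i-1},\dots,s_n\}$, it suffices to treat any $u$ that satisfies \eqref{pattern} with $i=2$. Put $p=-\theta_2$ and $j=s_2s_3\cdots s_n$. Then $j\preceq u$. Since $N(u)$ contains only one short root, $u=jz$ with $z\in\langle s_1,\dots,s_{n-1}\rangle$. Let $\tilde\jmath$ be the word $s_2\cdots s_n$ read in the symmetric group $S_{n+1}$, and let $\tilde u=\tilde\jmath z$. Then $\ell(\tilde u)=\ell(\tilde\jmath)+\ell(z)=\ell(u)$, and
$$\tilde u(n,\dots,1,0)=(\theta_1,0,\theta_3,\dots,\theta_n,p).$$

We claim that every reduced word for $\tilde u$ contains $s_n$ once, and that its product in $W$ is $u$. Apply its letters successively to $(n,\dots,1,0)$. Each letter moves a larger entry to the right of a smaller one. The first $s_n$ applied exchanges $0$ with some entry $q$, which then stays to the right of $0$. A second $s_n$ would increase the last entry and give $q<p$, contrary to \eqref{pattern}. So $s_n$ occurs once, and it exchanges $p$ with $0$. Read in $W$, the word produces $-p$ in place of $0$. This proves the claim.

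The variety $\cF$ of isotropic flags $V_1\subset\dots\subset V_n\subset\CC^{2n+1}$ lies in the variety of all flags of these dimensions. For $w\in S_{n+1}$, let $Z_w$ be the intersection of $\cF$ with the type $A$ Schubert variety of codimension $\ell(w)$ indexed by $w$, for a fixed general reference flag. By Kleiman's theorem, the reduced variety $Z_w$ has pure codimension $\ell(w)$, and its class is the Schubert polynomial $\mathfrak S_w(e_1,\dots,e_n)$ \cite[Ch.~10]{Fu}. These polynomials have degree at most one in $e_n$. On them, therefore, $\partial_{s_n}$ is twice the $n$-th divided difference of type $A$, while the other operators agree with those of type $A$. The coefficient of $\sigma_v$ in a class is found by applying the operators along a reduced word for $v$. The claim now gives $[Z_{\tilde u}]=2\sigma_u$. The case $u=j$ gives $[Z_{\tilde\jmath}]=2\sigma_j$.

The locus $Z_{\tilde\jmath}$ is defined by $\dim(V_n\cap E)\geq n-1$, where $E$ is a general subspace of dimension $2n-1$. It is irreducible, because $U=V_n\cap E$ varies in $OG(n-1,E)$ and the spaces $V_n\supset U$ form a smooth conic. If $Z_{\tilde u}$ were reducible, it would have a component of class $\sigma_u$. Sweeping this component by the letters of $z$, from right to left, would give a subvariety of $Z_{\tilde\jmath}$ of class $\sigma_j$. This is impossible, so $Z_{\tilde u}$ is irreducible.

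\smallskip
\emph{Type $F_4$.} The three highest roots are $\omega_1$, $\omega_2-\omega_1$ and $2\omega_3-\omega_2$. Their root spaces span a $B$-submodule of the adjoint representation. The dual of the associated bundle is globally generated, with top Chern class
$$c=\omega_1(\omega_2-\omega_1)(2\omega_3-\omega_2).$$
This class is invariant under $s_1,s_2,s_4$, and $\partial_{s_3}c=2\omega_1(\omega_2-\omega_1)=2\sigma_{s_1s_2}$. Hence $c=2\sigma_u$.

The zero locus of a general section is smooth. If it were reducible, it would consist of two disjoint varieties of class $\sigma_u$, and we would have $\sigma_u^2=0$. But $\sigma_u^2\neq0$, because $u\leq w_0u$ in the Bruhat order, where $w_0$ is the longest element. Indeed, the shortest element of $\langle s_2,s_3,s_4\rangle w_0u$ has length at least $21-9$, and its reduced words must begin with $s_1s_2s_3$.
\end{proof}

\begin{example}\label{ex}
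Let $n\geq4$ and $\theta(u)=(1,-2,n,n-1,\dots,3)$. The only simple root in $N(u)$ is $e_2-e_3$, and $N(u)$ contains $e_1-e_3$ and $e_2-e_4$. So $u$ is exceptional. The class $\sigma_u$ comes from the Schubert variety $\{V\subset F_2^\perp\}$ in $OG(n-1,2n+1)$, where $F_2$ is isotropic of dimension two. The variety $Z_{\tilde u}$ is the preimage of $OG(n-1,2n-1)$, which is one of Coskun's restriction varieties \cite{Co}. Theorem \ref{main} gives $M(\sigma_u)=\{1,2\}$.
\end{example}

\section{Obstructions to irreducibility}\label{sec-obs}

We now show that the constructions of \S\ref{sec-con} account for all cases of the two theorems.

\subsection{Obstruction 1: Degrees of sweeps}
In this subsection and the next, $Y\subset\cF$ is an irreducible subvariety of class $m\sigma_u$. For $v\preceq u$, write $u=vz$ and let
$$Y_v=\{y'\in\cF\ |\ \pos(y',y)\leq z\text{ for some }y\in Y\}.$$
If $vs<v$, then $Y_{vs}$ is the $s$-sweep of $Y_v$. By induction, $Y_v$ is irreducible of class $m_v\sigma_v$ for some $m_v\geq1$, and $\pi_s|_{Y_v}$ has degree $m_v/m_{vs}$. If $vs>v$, then $Y_v$ is a union of $s$-lines.

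The variety
$$I_v=\{(c,y)\in\cF\times Y_v\ |\ \pos(c,y)=v\}$$
is a bundle of Schubert cells over $Y_v$, so it is irreducible. Its first projection is generically finite of degree $m_v$. For $v'\preceq v$ and $(c,y)\in I_v$, there is a unique $y'$ with $\pos(c,y')=v'$ and $\pos(y',y)=v'^{-1}v$. This defines compatible dominant maps $I_v\to I_{v'}$ over $\cF$. Writing $K=\CC(\cF)$ and $K_v=\CC(I_v)$, we obtain
$$K\subset K_{v'}\subset K_v\subset K_u,\qquad [K_v:K]=m_v,\qquad [K_u:K]=m.$$
In the next three lemmas, $v\preceq u$.

\begin{lemma}\label{join}
If $s\neq t$ are descents of $v$, then $K_v=K_{vs}K_{vt}$.
\end{lemma}

\begin{proof}
An $s$-line and a $t$-line share at most one point. So $I_v\to I_{vs}\times I_{vt}$ is injective, and hence birational onto its image.
\end{proof}

\begin{lemma}\label{btwo}
If $m_{st}=4$ and $v=xsts$ with $x$ shortest in $xW_{\{s,t\}}$, then $K_v=K_{xs}$.
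\end{lemma}

\begin{proof}
The variety $Y_x$ is the union of the fibers of $\cF\to G/P_{\{s,t\}}$ that meet $Y_v$. These fibers have dimension four, and $Y_v$ has codimension three in $Y_x$. So a general such fiber $F$ meets $Y_v$ in finitely many $t$-lines.

View $F$ as the variety of pairs $(p,l)$ of a point and an isotropic line through it, in the symplectic $\PP^3$ or in the quadric threefold, in such a way that $p$ is constant on $t$-lines. Then $Y_v\cap F$ is given by $p\in\{p_1,\dots,p_r\}$, and $Y_{xst}\cap F$ by the condition that $l$ contain some $p_i$. A general isotropic line through $p_i$ contains no other $p_k$, so $\pi_s|_{Y_v}$ has degree one. A general point of $p_i^\perp$ lies in no other $p_k^\perp$ and is joined to $p_i$ by one line, so $\pi_t|_{Y_{xst}}$ has degree one.
\end{proof}

Let $s$ be a descent of an element $v$, and put $\delta=-v\alpha_s>0$. A \emph{witness} for $(v,s)$ is a positive root $\gamma$ such that $\ell(s_\gamma v)=\ell(v)+1$, $s$ is a descent of $s_\gamma v$, and $\langle\delta,\gamma^\vee\rangle>0$. The next lemma is modeled on the classical fact that a negative curve on a complex ruled surface is a section.

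\begin{lemma}\label{negative}
If $(v,s)$ has a witness, then $K_v=K_{vs}$.
\end{lemma}

\begin{proof}
Suppose that $\pi_s|_{Y_v}$ has degree at least two. Then the fiber product of $Y_v$ with itself over $\pi_s(Y_v)$ has a component $Y'$, other than the diagonal, that dominates $\pi_s(Y_v)$. The two projections $Y'\to Y_v$ are generically finite of the same degree $d$.

In the fiber product of the $\PP^1$-bundle $\pi_s$ with itself, the diagonal is a divisor of class $\frac12(\mathrm{pr}_1^*\alpha_s+\mathrm{pr}_2^*\alpha_s)$. Intersecting it with $Y'$ and pushing forward, we see that $d\,\pi_{s*}(\alpha_s[Y_v])$ is effective. Hence $\partial_s(\alpha_s\sigma_v)$ has non-negative Schubert coefficients. But if $\gamma$ is a witness, Chevalley's formula shows that the coefficient of $\sigma_{s_\gamma vs}$ is $\langle\alpha_s,v^{-1}\gamma^\vee\rangle=-\langle\delta,\gamma^\vee\rangle<0$.
\end{proof}

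A \emph{chain} is an element $t_1\cdots t_r$, $r\geq2$, where $t_1,\dots,t_r$ are the distinct consecutive nodes of a path in the Dynkin diagram whose last edge is double. A chain has only one reduced word. Its nodes span a subsystem of type $B_r$ or $C_r$, according as $\alpha_{t_r}$ is short or long.

\begin{lemma}\label{comb}
Let $v$ belong to a simple factor not of type $G_2$. If $s$ is the only descent of $v$ and $(v,s)$ has no witness, then $v=s$ or $v$ is a chain.
\end{lemma}

\begin{proof}
We use induction on $\ell(v)$. Note that $N(vs)=N(v)\setminus\{\delta\}$, and that every $v'\prec v$ satisfies $v'\preceq vs$. If $\delta=\alpha_t$ is simple, then $t\preceq v$ and $t\not\preceq vs$, so $v=t=s$. Assume that $\delta$ is not simple. We first show:
\begin{equation}\label{step}
\text{if $t\in S$ and $\langle\delta,\alpha_t^\vee\rangle>0$, then $tv<v$, and $tv$ is $s$ or a chain.}
\end{equation}
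Since $\alpha_t$ is not a witness, $tv<v$. Since $t\delta>0$, the element $tv$ has the descent $s$, and it has no other. Suppose that $\gamma$ is a witness for $(tv,s)$, and let $z=s_\gamma tv$. Then $\gamma\neq\alpha_t$, because $\langle t\delta,\alpha_t^\vee\rangle<0$. So $z\neq v$, and the lifting property of the Bruhat order gives $tz>z$. As $tz=s_{t\gamma}v$, the root $t\gamma$ is a witness for $(v,s)$, a contradiction. Now \eqref{step} follows by induction.

Choose $t$ as in \eqref{step}. If $tv=s$, then $v=ts$ with $t$ adjacent to $s$. If this edge were simple, then $\langle\delta,\alpha_s^\vee\rangle=1$ and $sv>v$, contrary to \eqref{step}. So $v$ is a chain.

Otherwise, $tv=t_1\cdots t_r$ is a chain, and $t\delta$ is the root $e_1$ of $B_r$ or the root $2e_1$ of $C_r$. This root is dominant for the subsystem and pairs negatively with $\alpha_t$. So $t$ lies outside the path and is adjacent to it. A connected Dynkin diagram with a double edge has no branch node, so $t$ is adjacent to $t_1$ or to $t_r$. In the first case, $v$ is a chain. In the second, $t$ commutes with $t_1,\dots,t_{r-1}$, and $\langle\delta,\alpha_{t_1}^\vee\rangle>0$. Then \eqref{step} says that $t_2\cdots t_{r-1}tt_r$ is a chain. This is false, since the edge between $t$ and $t_r$ is simple.
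\end{proof}

\subsection{Obstruction 2: Branch divisors}
Let $\cF_v\to\cF$ be the normalization of $\cF$ in $K_v$. By purity, its branch locus is a divisor. We say that $K_v$ is \emph{$t$-unramified} if a general $t$-line misses this divisor. The property passes to $K_{v'}$ for $v'\preceq v$. If it holds for all $t\in S$, then the branch divisor is numerically trivial, and hence empty. In that case $K_v=K$, since $\cF$ is simply connected.

Suppose that $I_v$ has $m_v$ distinct rational sections over a general $t$-line $\Lambda$. The preimage of $\Lambda$ in the normal variety $\cF_v$ is a smooth curve, by generic smoothness. It is therefore a disjoint union of $m_v$ copies of $\Lambda$, and $K_v$ is $t$-unramified.

\begin{lemma}\label{split}
If $v\preceq u$ and the root $v^{-1}\alpha_t$ is negative or simple, then $K_v$ is $t$-unramified.
\end{lemma}

\begin{proof}
It suffices to find, through each $(c,y)\in I_v$, a rational section over the $t$-line $\Lambda$ containing $c$. If $v^{-1}\alpha_t<0$, then $\pos(c',y)=v$ for all but one $c'\in\Lambda$, and we take the constant section.

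If $v^{-1}\alpha_t=\alpha_s$, then $vs>v$, so $Y_v$ contains the $s$-line through $y$. After a translation, $(c,y)=(B,vB)$. The $SL_2$ of the root $\alpha_t$ moves $c$ along $\Lambda$ and $y$ along its $s$-line, and the two points have the same stabilizer. The orbit of $(c,y)$ is the required section.
\end{proof}

\begin{corollary}\label{generate}
Suppose that $u$ is not supple. For every $v\preceq u$, the field $K_v$ is generated over $K$ by the fields $K_j$, where $j\preceq v$ is a chain of length at least three.
\end{corollary}

\begin{proof}
For $s\neq t$, the element $w=u_{\{s,t\}}$ has length $0$, $m_{st}-1$ or $m_{st}$. So each of $w^{-1}\alpha_s$ and $w^{-1}\alpha_t$ is negative or simple. If $s\preceq u$, then $s\preceq w$, so $K_s$ is $t$-unramified by Lemma \ref{split}. It is also $s$-unramified. As $t$ is arbitrary, $K_s=K$. If $\{s,t\}$ is a factor of type $G_2$, then Lemma \ref{split} applies to $w$ and every simple root, so $K_w=K$. If $st\preceq u$ is a chain, then $sts\preceq u$, and $K_{st}\subset K_{sts}=K_s=K$ by Lemma \ref{btwo}.

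The corollary now follows by induction on $\ell(v)$ from Lemmas \ref{join}, \ref{negative} and \ref{comb}.
\end{proof}

\begin{lemma}\label{chains}
Suppose that $u$ is not supple. Let $j=t_1\cdots t_r\preceq u$ be a chain with $K_j\neq K$, and let $J=\{t_1,\dots,t_r\}$.
\begin{enumerate}
\item[(a)] The chain has type $B_r$, and $[K_j:K]=2$.
\item[(b)] $K_j$ is $t$-unramified if $t\in J$ or if $t$ commutes with $J$.
\item[(c)] In the standard coordinates of $\Phi_J$, no root $e_1+e_k$ lies in $N(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be a general fiber of $\cF\to G/P_J$. It parameterizes isotropic flags $V_1\subset\dots\subset V_r$ in $\CC^{2r+1}$ or $\CC^{2r}$. By Kleiman's theorem, $Y_v\cap F$ is generically reduced of class $m_v\sigma_v$ in $F$ for $v\preceq j$. Corollary \ref{generate} gives $m_{t_1}=1$, so $Y_{t_1}\cap F=\{V_1\subset H\}$ for a hyperplane $H$. The variety $Y_j$ lies in $Y_{t_1}$ and is a union of $t_k$-lines for each $k<r$. Therefore
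$$Y_j\cap F\subset\{V_r\subset H\}.$$
If $H$ is the orthogonal of an isotropic vector, the right side is a Schubert variety of class $\sigma_j$. This is always so in type $C_r$. Otherwise, the right side has two components, each of class $\sigma_j$. This proves (a). The two components give two rational sections of $I_j$ over $F$, which proves (b) for $t\in J$. The rest of (b) follows from Lemma \ref{split}.

Suppose that (c) fails. Choose a maximal increasing sequence from $j$ to $u_J$ for the order $\preceq$. Let $v$ be its first element for which $N(v)$ contains a root $e_1+e_k$, and let $v'$ be the preceding element. We compute $\theta$ in $W_J$. In $\theta(v')$, the first entry is negative and all the others exceed its absolute value, so the first entry is $-1$. Since $v'^{-1}(e_1+e_k)$ is simple, $(e_1+e_k,\theta(v'))=1$, and the $k$-th entry is $2$. So $\theta(v)$ has $-2$ and $1$ in the positions $1$ and $k$, and positive entries elsewhere. Hence $v=xt_{r-1}t_rt_{r-1}$, where $\theta(x)$ has $2$ and $1$ in these positions and no negative entry. Lemma \ref{btwo} gives $K_v=K_{xt_{r-1}}$. As $xt_{r-1}\in\langle t_1,\dots,t_{r-1}\rangle$, this field is $K$ by Corollary \ref{generate}. But it contains $K_j$, a contradiction.
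\end{proof}

\begin{proposition}\label{bound}
If $u$ is not supple, then $m$ divides $2^{e(u)}$.
\end{proposition}

\begin{proof}
By Corollary \ref{generate} and Lemma \ref{chains}(a), $K_u$ is a compositum of quadratic extensions $K_j$, where $j\preceq u$ is a chain of type $B_r$ with $r\geq3$. It suffices to show that a simple factor contains at most one such $j$, and contains one only if the component of $u$ in that factor is exceptional.

\smallskip
\emph{Type $B_n$.} Here $j=s_i\cdots s_n$. Since $e_i\in N(u)$, we have $\theta_i<0$. By Lemma \ref{chains}(c), $\theta_k>|\theta_i|$ for all $k>i$. In particular, $u$ determines $i$. By Lemma \ref{chains}(b), $i\geq2$ and $K_j$ is not $s_{i-1}$-unramified.

Suppose that $\theta_{i-1}<0$. Choose a maximal increasing sequence from $j$ to $u_{\{s_{i-1},\dots,s_n\}}$, and let $v$ be its first element with $e_{i-1}\in N(v)$. The $(i-1)$-st entry of $\theta(v)$ has just changed sign, so it is $-1$. Since $j\preceq v\preceq u$, the $i$-th entry is negative and the later entries exceed its absolute value. So the $i$-th entry is $-2$. Then $v^{-1}(e_{i-1}-e_i)=e_{n-1}-e_n$ is simple. By Lemma \ref{split}, $K_v$ is $s_{i-1}$-unramified, and hence so is $K_j$. This contradiction proves \eqref{pattern}.

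\smallskip
\emph{Type $F_4$.} Here $j=s_1s_2s_3$, and $K_j$ is not $s_4$-unramified. If the component of $u$ is not $j$, then $j\prec jt\preceq u$ for some $t\in\{s_1,s_2,s_4\}$. We exclude each case, using the coordinates of the subsystem $B_3$.
\begin{itemize}
\item If $t=s_4$, then $(jt)^{-1}\alpha_4=\alpha_3$, contrary to Lemma \ref{split}.
\item If $t=s_2$, then $N(u)$ contains $j\alpha_2=e_1+e_3$, contrary to Lemma \ref{chains}(c).
\item If $t=s_1$, then $N(u)$ contains $j\alpha_1=\alpha_2$. Since $u$ is not supple, $s_2s_3s_2\preceq u$, so $e_2\in N(u)$. As $e_1\in N(u)$, we get $e_1+e_2\in N(u)$, contrary to Lemma \ref{chains}(c).\qedhere
\end{itemize}
\end{proof}

\subsection{Obstruction 3: Log-concavity}
For a word $q=(t_1,\dots,t_r)$ in $S$, let $u\circ q=(\cdots(u\circ t_1)\cdots)\circ t_r$.

\begin{lemma}\label{concave}
If $\Sigma$ satisfies condition (2) of Theorem \ref{faces}, then $|\ell(u\circ q)-\ell(v\circ q)|\leq1$ for all $u,v\in\Sigma$ and all words $q$.
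\end{lemma}

\begin{proof}
Let $Z$ be the variety of sequences $(c_0,\dots,c_r)$ in $\cF$ such that $c_{i-1}$ and $c_i$ lie on a common $t_i$-line. Let $p_0,p_r:Z\to\cF$ be the first and last projections. Let $H$ be an ample class on $Z$, and let $A$ be the pull-back by $p_r$ of an ample class. Put $d=\dim Z-\ell(u)$, and define
$$f_k(\xi)=A^kH^{d-k}\,p_0^*\xi\qquad(0\leq k\leq d,\ \xi\in H^{2\ell(u)}(\cF,\mathbb R)).$$
Since $p_0$ is a tower of $\PP^1$-bundles, preimages of irreducible subvarieties are irreducible. The Khovanskii--Teissier inequalities for nef divisors \cite[\S1.6]{La} therefore give
$$f_{k+1}(\xi)^2\geq f_k(\xi)f_{k+2}(\xi)$$
for realizable $\xi$. By homogeneity and continuity, this holds for every non-negative real combination of the classes indexed by $\Sigma$.

Now $p_r(p_0^{-1}X^u)=X^{u\circ q}$. So $f_k(\sigma_u)$ is positive for $k\leq\dim X^{u\circ q}$ and zero otherwise, and likewise for $v$. Suppose that $\ell(v\circ q)\leq\ell(u\circ q)-2$. Take $k=\dim X^{u\circ q}$ and $\xi=\sigma_u+\epsilon\sigma_v$. The inequality gives $\epsilon^2f_{k+1}(\sigma_v)^2\geq\epsilon f_k(\sigma_u)f_{k+2}(\sigma_v)$, which fails for small $\epsilon>0$.
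\end{proof}

\begin{lemma}\label{dihedral}
Let $u\neq v$ have the same length, and suppose that $|\ell(u\circ q)-\ell(v\circ q)|\leq1$ for all words $q$. Then $uv^{-1}\in W_J$ for some $J$ with $|J|=2$.
\end{lemma}

\begin{proof}
If $s$ is a common descent, we may replace $(u,v)$ by $(us,vs)$. So assume that there is none. If $v$ had two descents $s$ and $t$, the word $(s,t)$ would shorten $v$ by two and fix $u$. Hence $v$ has exactly one descent, and so does $u$. Let $J$ consist of these two descents.

Let $v=t_k\cdots t_1$ be a reduced word. The word $(t_1,\dots,t_k)$ takes $v$ to the identity. Its first letter fixes $u$, so each of the other letters must shorten $u$. Thus $u$ has a reduced word $t_{k+1}t_k\cdots t_2$. Exchanging the roles of $u$ and $v$, we get a reduced word $v=t_{k+2}\cdots t_3$, and so on. Every $t_i$ is therefore a descent of $u$ or of $v$, and $u,v\in W_J$.
\end{proof}

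We can now prove the two theorems.

\begin{proof}[Proof of Theorem \ref{main}]
If $u$ is supple, choose $J=\{s,t\}$ as in the definition. Proposition \ref{rays} realizes all positive multiples of $\sigma_{u_J}$ in $\cF_J$, and Lemma \ref{induce} then realizes those of $\sigma_u$.

If $u$ is not supple, every element of $M(\sigma_u)$ divides $2^{e(u)}$ by Proposition \ref{bound}. Conversely, $\cF$ is the product of the flag varieties of the simple factors. Take the subvariety of Proposition \ref{double} in $k$ of the exceptional factors, and the Schubert variety in all the other factors. The product is irreducible of class $2^k\sigma_u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{faces}]
Proposition \ref{positive} and Lemma \ref{induce} show that (3) implies (1). Clearly (1) implies (2).

Assume (2). By Lemmas \ref{concave} and \ref{dihedral}, any two elements of $\Sigma$ lie in a coset $W_Jx$ with $|J|=2$. Such a coset has at most two elements of each length. This gives (3) when $|\Sigma|=2$.

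Let $|\Sigma|\geq3$, and let $u,v,w\in\Sigma$ be distinct. Choose two-element sets $J,J',J''$ with $uv^{-1}\in W_J$, $uw^{-1}\in W_{J'}$ and $wv^{-1}\in W_{J''}$. Neither $J'$ nor $J''$ equals $J$, since $w\notin W_Ju$. The element $uv^{-1}$ has a reduced word made of letters of $J'$ followed by letters of $J''$, and all these letters lie in $J$. Hence $\ell(uv^{-1})=2$.

The symmetric difference of $N(u^{-1})$ and $N(v^{-1})$ has $\ell(uv^{-1})$ elements. So any two of the sets $N(u^{-1})$, $u\in\Sigma$, differ by the exchange of one root. It follows that they all arise from a single set $I$ by adding one root, or all arise from a single set by removing one root.

In the first case, $I$ is closed under addition, being an intersection of closed sets. Its complement is also closed. Indeed, if $\beta,\beta'\notin I$ are positive roots and $\beta+\beta'\in I$, then each $N(u^{-1})$ is $I\cup\{\beta\}$ or $I\cup\{\beta'\}$, contrary to $|\Sigma|\geq3$. Thus $I=N(x^{-1})$ for some $x$, and $\Sigma=\{sx\ |\ s\in J\}$ for a set $J\subset S$ with $sx>x$ for all $s\in J$. This is (3) with $k=1$.

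In the second case, the same argument applies to $\Sigma w_0$. It shows that $\Sigma=\{sy\ |\ s\in J\}$, where $y$ is the longest element of $W_Jy$. This is (3) with $k=\dim\cF_J-1$.
\end{proof}

\end{document}
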